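# The query complexity of testing spreading on arbitrary networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** An infection is supposed to spread along every edge of a known $n$-vertex graph for $T$ time steps. We show that testing this takes $O(\sqrt{n/T})$ queries on every graph, for constant proximity parameter and $T\le n$. We also show that $(n/T)^{1/2-o(1)}$ queries can be necessary, even with adaptivity and two-sided error. In addition, we give the first testers that never query the past and make $o(n)$ queries on every graph. For a single step of evolution, our tester of this kind is optimal up to a factor $n^{o(1)}$. These results answer questions of Modanese and Yoshida (ICALP 2024).

## 1. Introduction

Let $G=(V,E)$ be a known undirected graph with $n$ vertices and maximum degree $\Delta$. Loops are allowed, and every vertex has a neighbour, possibly itself. An *environment* is a map $F:V\times\{0,\dots,T-1\}\to\{0,1\}$, where $T\ge2$. It is *valid* if
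$$F(v,t+1)=\bigvee_{u\in N(v)}F(u,t)\qquad\text{for all } v \text{ and all } t<T-1 .$$
With a loop at every vertex, this is 1-neighbour bootstrap percolation. The valid environments are the maps $F_S$ for $S\subseteq V$, where $F_S(v,t)=1$ iff some walk of length exactly $t$ leads from $S$ to $v$.

An environment is *$\varepsilon$-far* if it differs from every valid one in at least $\varepsilon nT$ cells. An *$\varepsilon$-tester* queries cells of $F$. It must accept valid environments and reject $\varepsilon$-far ones, each with probability at least $2/3$. Only queries are counted. A tester is *one-sided* if it never rejects a valid environment. It is *time-conforming* if the times of its queries never decrease.

### Previous results

Goldreich and Ron [1] introduced the testing of dynamic environments. Nakar and Ron [2] gave $\mathrm{poly}(1/\varepsilon)$-query testers for threshold rules on a cycle. Modanese and Yoshida [3] introduced the problem above. To my knowledge, their bounds are the best known. For small constant $\varepsilon$ they are as follows.

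- **Upper bounds for $T=2$.** There is a non-adaptive one-sided tester with $O(\Delta)$ queries. There is also a one-sided tester with $O(\sqrt n\log^{3/2}n)$ queries, which is not time-conforming.
- **Lower bounds for $T=2$.** One-sided testers need $\Omega(\sqrt n/\log n)$ queries. *Non-adaptive* two-sided testers need $\tilde\Omega(n^{1/3})$.
- **The case $T>2$.** There are non-adaptive one-sided testers with $O(\Delta^{T-1}/T)$ queries and, if $T\ge4/\varepsilon$, with $O(|E|\log n/T)$ queries. On general graphs, neither beats the trivial $O(n)$ obtained by reading the initial state. No lower bound is given.

Their open problems include the following.

1. Must one give up time-conformity to beat $O(\Delta)$ when $T=2$?
2. Can the adaptive lower bounds be improved, for one-sided and for two-sided error?
3. For $T>2$, can large degrees be handled, and can lower bounds be proved?

### New results

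Put $\nu=1+n/T$.

**Theorem 1.** For every graph, every $T\ge2$ and every $\varepsilon\in(0,1)$, there is

- **(a)** a one-sided tester with $\mathrm{poly}(1/\varepsilon)\cdot\sqrt\nu$ queries;
- **(b)** a time-conforming tester with $\mathrm{poly}(1/\varepsilon)\cdot\nu^{2/3}\log(2\nu)$ queries;
- **(c)** if $T=2$, a time-conforming tester with $O(\varepsilon^{-4}\sqrt n\log(2n/\varepsilon))$ queries.

**Theorem 2.** There is an absolute constant $\varepsilon_0>0$ with the following property. Whenever $T\ge2$ and $n/T$ is sufficiently large, there are $n$-vertex graphs, with a loop at every vertex, on which

- **(a)** every $\varepsilon_0$-tester needs $(n/T)^{1/2-o(1)}$ queries;
- **(b)** every one-sided $\varepsilon_0$-tester needs $\Omega\big(\sqrt{(n/T)/\log(n/T)}\big)$ queries, and $\Omega(\sqrt n)$ queries if $T=2$.

These bounds allow adaptive queries in any time order. The $o(1)$ term tends to $0$ as $n/T\to\infty$.

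**Corollary 3.** Let $T=2$, fix $\varepsilon\le\varepsilon_0$, and put $d=\min(\Delta,\sqrt n)$. Over graphs of maximum degree at most $\Delta$, the worst-case one-sided complexity is $\Theta(d)$. The two-sided complexity is $d^{1\pm o(1)}$, with or without time-conformity.

Thus the unrestricted complexity is $(n/T)^{1/2\pm o(1)}$ for every time horizon, and the answer to Question 1 is no. One gap remains: for time-conforming testers with $T\ge3$, I only place the exponent between $1/2$ and $2/3$. The testers in (b) and (c) have two-sided error.

### Ideas and credit

The starting point is the key idea of Nakar and Ron [2]. After a short burn-in, the values on a sparse grid determine the evolution outside a small uncertain region, and they can be turned back into an initial state. Modanese and Yoshida adapted this idea by reading the endpoints of all edges cut by a graph decomposition.

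We instead use a net of $O(\nu/\varepsilon)$ vertices, and we do not read all of it. We enlarge the uncertain region so that membership in it can be decided with three queries, and we treat its cells as erasures, in the spirit of [4]. What remains is a set-cover problem, which we test in time sublinear in the size of the net.

Discarding sources by sampling zeros comes from [3]. Lemmas 6 and 7 use variants of set sampling and element sampling [5]. Exploring in order of random ranks comes from [6, 7].

## 2. Burn-in reduces spreading to covering

A *cover system* consists of a set $U$ of $M$ *sources*, a finite set $X$ of *cells* with uniform probability measure $\mu$, and known sets $\Gamma(u)\subseteq X$ for $u\in U$. We say that $u$ *covers* the cells in $\Gamma(u)$. Write $\Gamma(H)=\bigcup_{u\in H}\Gamma(u)$.

An input is a pair $(S,f)$, where $S\subseteq U$ and $f:X\to\{0,1,*\}$. Both are accessed by queries. A cell $x$ is an *error of* $H\subseteq U$ if $f(x)\ne *$ and $f(x)\neq\mathbf 1[x\in\Gamma(H)]$. Let $\mathrm{err}(H)$ be the measure of these cells.

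The input is *correct* if $\mathrm{err}(S)=0$. It is *$\varepsilon$-far* if $\mathrm{err}(H)\ge\varepsilon$ for all $H\subseteq U$. Define
$$w(H)=\mu\big(\Gamma(H)\cap f^{-1}(0)\big),\qquad w(u)=w(\{u\}).$$
On a correct input, $w(u)=0$ for all $u\in S$.

**Reduction to connected graphs.** For Theorem 1(a,b), we may assume that $G$ is connected. If $F$ is $\varepsilon$-far, at least an $\varepsilon/2$ fraction of the vertices lie in components on which $F$ is $\varepsilon/2$-far. So sample $\lceil6/\varepsilon\rceil$ vertices. Test their components with parameter $\varepsilon/2$, with error reduced to $\varepsilon/100$ by repetition, and reject if any component is rejected. This preserves one-sidedness. Running the tests side by side preserves time-conformity.

**Lemma 4.** Let $G$ be connected. There are a cover system with $M=O(\nu/\varepsilon)$, a time $r$, and a map $F\mapsto(S,f)$ with the following properties.

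1. A query to $S$ costs one query to $F$ at time $r$. A query to $f(x)$ costs at most three queries to $F$, at positions that depend only on $x$.
2. If $F$ is valid, then $(S,f)$ is correct.
3. There is a non-adaptive check with $O(\varepsilon^{-2})$ queries that valid environments always pass. If $F$ is $\varepsilon$-far, then either it fails the check with probability at least $0.9$, or $(S,f)$ is $\varepsilon/2$-far.

*Proof.* Write $u\sim_t v$ if a walk of length exactly $t$ joins $u$ and $v$. This relation is symmetric, and it implies $u\sim_{t+2}v$. Let $X=V\times\{0,\dots,T-1\}$ and $\Gamma(u)=\{(v,t):u\sim_tv\}$. The indicator of $\Gamma(H)$ is then $F_H$.

Put $r=2\lfloor\varepsilon T/32\rfloor$. If $r=0$, take $U=V$, $f=F$ and $S=\{u:F(u,0)=1\}$. Here $n\le32n/(\varepsilon T)$, and no check is needed. From now on assume $r>0$, so that $\varepsilon T/32\le r\le\varepsilon T/16$.

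*The net.* Traverse a spanning tree by a walk $v_0,\dots,v_{2n-2}$. Let
$$U=\{v_i: i\bmod r\in\{0,1\}\}.$$
Then $M\le4n/r+2$. Every vertex is joined to some $z\in U$ by a walk of even length less than $r$, and hence by one of length exactly $r$.

*The input.* Let $S=\{z\in U:F(z,r)=1\}$. Set $f(v,t)=F(v,t)$ if $r\le t<T-r$ and
$$F(v,t-r)=F(v,t)=F(v,t+r).$$
Otherwise set $f(v,t)=*$. Property 1 is immediate.

Suppose $F=F_I$ for some $I\subseteq V$. We claim that for $r\le t<T-r$,
$$F(v,t-r)\le F_S(v,t)\le F(v,t+r).$$
For the first inequality, let $u\in I$ satisfy $u\sim_{t-r}v$, and choose $z\in U$ with $z\sim_ru$. Then $z\in S$ and $z\sim_tv$. For the second, let $z\in S$ satisfy $z\sim_tv$. Some $u\in I$ has $u\sim_rz$, so $u\sim_{t+r}v$. The claim gives Property 2.

*The check.* A *progression* is the sequence of cells $(v,t)$ with $v$ and $t\bmod r$ fixed. It has length $O(1/\varepsilon)$. Since $r$ is even, a valid environment is nondecreasing on every progression. Sample $\lceil12/\varepsilon\rceil$ cells, and check that $F$ is nondecreasing on their progressions.

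If more than an $\varepsilon/4$ fraction of the cells lie in failing progressions, the check rejects with probability at least $1-e^{-3}$. Suppose otherwise. Each of the at most $nr$ nondecreasing progressions contains at most four stars: its two ends, and the two cells at the switch. Hence
$$\mu(f^{-1}(*))\le\varepsilon/4+4r/T\le\varepsilon/2 .$$
If $F$ is $\varepsilon$-far, it differs from each $F_H$ on measure at least $\varepsilon$. Therefore $\mathrm{err}(H)\ge\varepsilon/2$. ∎

## 3. The square-root tester

Given a sample of cells, a source *survives* if it covers no sampled cell with $f=0$. We write $U_1$ for the set of survivors. Every source with $w(u)=0$ survives.

**Proposition 5.** Correct inputs can be distinguished from $\varepsilon$-far inputs with one-sided error and $O\big(\varepsilon^{-1}\sqrt{M\log(2/\varepsilon)}\big)$ queries.

*Proof.* Put $\lambda=\ln(8/\varepsilon)$, $D=\lceil\sqrt{M\lambda}\rceil$ and $q=\lceil80M\lambda/(\varepsilon D)\rceil$. Sample $q$ cells and compute $U_1$.

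Call a cell *crowded* if more than $D$ survivors cover it. Call it *violating* if it is not crowded and is an error of $S\cap U_1$. Deciding whether a cell is violating takes at most $D+1$ queries. Sample $\lceil4/\varepsilon\rceil$ new cells, and reject iff one of them is violating.

On a correct input we have $S\subseteq U_1$, so the tester accepts.

Now let the input be $\varepsilon$-far, and put $W=\sum_{u\in U_1}w(u)$. Then
$$\mathbb EW=\sum_u w(u)(1-w(u))^q\le M/q .$$
So with probability at least $0.9$ we have $W\le\varepsilon D/(8\lambda)$. Fix such a sample.

Let $R$ contain each survivor independently with probability $p=\min(1,\lambda/D)$, and let $H=(S\cap U_1)\cup R$. Every error of $H$ that is not violating has one of three types.

- It has $f=0$ and is covered by $R$. The expected measure of such cells is at most $pW\le\varepsilon/8$.
- It has $f=0$ and is crowded. The measure of such cells is at most $W/D\le\varepsilon/8$.
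- It has $f=1$, is crowded, and is missed by $R$. The expected measure of such cells is at most $(1-p)^D\le\varepsilon/8$.

Since $\mathrm{err}(H)\ge\varepsilon$ always holds, the violating cells have measure at least $5\varepsilon/8$. The tester therefore rejects with probability at least $0.9(1-e^{-2})>2/3$. ∎

Lemma 4 and Proposition 5 prove Theorem 1(a).

## 4. Testing without querying the past

The tester above uses $f$ to decide where to query $S$, which means going back in time. To avoid this, we build a hypothesis in two parts. The first part uses only $S$ and captures all but about $k$ of its sources. The second uses only $f$ and makes the loss of any $k$ true sources harmless.

We bound expected numbers of queries. Aborting at ten times the bound adds at most $0.1$ to the error probability.

**Lemma 6.** For every $k>0$, using $\lceil M/\sqrt k\rceil$ queries to $S$, one can implicitly define a random set $S_0\subseteq S$ with $\mathbb E|S\setminus S_0|\le k$. For an independent uniform cell $x$, deciding whether $x\in\Gamma(S_0)$ takes at most $M/\sqrt k$ further queries to $S$ in expectation.

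*Proof.* Query $a=\lceil M/\sqrt k\rceil$ independent uniform sources. Let $R$ consist of those that lie in $S$, and let $Y=X\setminus\Gamma(R)$. Call a source $u$ *light* if $\mu(\Gamma(u)\cap Y)\le1/\sqrt k$. Define
$$S_0=R\cup\{u\in S:u\text{ is light}\}.$$

Let $b(x)$ be the number of sources in $S$ that cover $x$. Then
$$\mathbb E\sum_{u\in S}\mu(\Gamma(u)\cap Y)=\mathbb E_x\big[b(x)(1-b(x)/M)^a\big]\le M/a\le\sqrt k .$$
Each source in $S\setminus S_0$ contributes more than $1/\sqrt k$ to the sum. Hence $\mathbb E|S\setminus S_0|\le k$.

If $x\notin Y$, then $x\in\Gamma(S_0)$. Otherwise, query all light sources that cover $x$. The expected cost is $\sum_{u\text{ light}}\mu(\Gamma(u)\cap Y)\le M/\sqrt k$. ∎

**Lemma 7.** Let $\theta,\gamma\in(0,1]$. From $\lceil 2(\gamma\theta)^{-1}\ln(2M/\gamma)\rceil$ uniform samples of $f$, one can compute a set $S_1\subseteq U_1$ such that
$$|S_1|\le1/\theta,\qquad \mathbb E\,w(S_1)\le\gamma,\qquad \mu(\Gamma(u)\setminus\Gamma(S_1))\le\theta\ \text{ for all }u\in U_1 .$$

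*Proof.* Start with $S_1=\emptyset$. While some survivor covers new measure greater than $\theta$, add it to $S_1$. This gives the first and third properties.

The probability that some source with $w(u)>\gamma\theta/2$ survives is at most $M\cdot\gamma/(2M)=\gamma/2$. If none does, then $w(S_1)\le\gamma/2$. This gives the second property. ∎

**Proof of Theorem 1(b).** We first test the cover problem. Put
$$k=M^{2/3},\qquad\gamma=\varepsilon/100,\qquad\theta=\gamma/k,\qquad s=\lceil3/\varepsilon\rceil .$$
Let $H=S_0\cup S_1$, with $S_0$ and $S_1$ from Lemmas 6 and 7. Sample $s$ independent cells, and reject iff one of them is an error of $H$. The expected number of queries is $O(\varepsilon^{-2}M^{2/3}\log(2M/\varepsilon))$.

A far input has $\mathrm{err}(H)\ge\varepsilon$, so it is accepted with probability at most $e^{-3}$.

On a correct input, every error with $f=0$ lies in $\Gamma(S_1)$. Every error with $f=1$ lies in $\Gamma(u)\setminus\Gamma(S_1)$ for some $u\in S\setminus S_0\subseteq U_1$. Hence
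$$\mathbb E\,\mathrm{err}(H)\le\gamma+k\theta=2\gamma ,$$
and the rejection probability is at most $2\gamma s\le0.08$.

All positions at which $f$ is queried can be chosen in advance. The queries to $S$ depend only on these positions, on random coins, and on earlier answers from $S$. After applying Lemma 4, all adaptivity therefore lies within the single time step $r$. So the queries can be made in time order. ∎

## 5. A near-optimal time-conforming tester for one step

Let $T=2$. In this section, take
$$U=X=V,\qquad\Gamma(u)=N(u),\qquad S=\{u:F(u,0)=1\},\qquad f=F(\cdot,1).$$
The relative distance between $F$ and $F_H$ is
$$\tfrac12\big(|S\triangle H|/n+\mathrm{err}(H)\big).\tag{1}$$
We may now query $f$ adaptively. This allows a stronger form of Lemma 7, in which each true source has only a constant number of cells left uncovered.

**Lemma 8.** Let $\gamma\in(0,1)$, $n\ge\gamma^{-2}$ and $K=\lceil\gamma^{-2}\rceil$. For every $f:V\to\{0,1\}$, there is an implicitly defined random set $S_2\subseteq U$ with the following properties.

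1. $\mathbb E|S_2|\le3\gamma n$ and $\mathbb E\,w(S_2)\le2\gamma$.
2. If $w(u)=0$, then $|\Gamma(u)\setminus\Gamma(S_2)|<K$.
3. For an independent uniform cell $x$, deciding whether $x\in\Gamma(S_2)$ takes $O(\gamma^{-3}\sqrt n\log(2n/\gamma))$ queries to $f$ in expectation, including preprocessing.

*Proof.* Apply Lemma 7 with $\theta=1/\sqrt n$. Then $|S_1|\le\sqrt n\le\gamma n$. Condition on the outcome. Below, all sources belong to $U_1$.

Put $\Gamma'(u)=\Gamma(u)\setminus\Gamma(S_1)$ and $D=\lceil\sqrt n\rceil$. Pad $\Gamma'(u)$ to a list of exactly $D$ entries, using dummy entries of value 1. Let $z(u)$ be the number of zeros of $f$ in this list. Call $u$ *safe* if $z(u)=0$. For a cell $y$, let $b(y)$ be the number of safe sources $u$ with $y\in\Gamma'(u)$.

Set $\eta=\gamma/(2\ln(4D/\gamma))$. Since $1+D/\eta\le(4D/\gamma)^2$, we have $\eta\ln(1+D/\eta)\le\gamma$.

*First selection.* Give each source an independent uniform rank $\rho_u\in(0,1)$. If $\rho_u\le\gamma$, the source undergoes a *trial*, which repeats the following round until it ends:

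> With probability $\eta/(\eta+\rho_uD)$, pass. Otherwise read a uniform entry of the list of $u$, and fail if it is 0.

All ranks and trial coins are fixed once, independently for different sources. Trials are run only when needed. Let $R$ be the set of sources that pass.

Given $\rho_u=\rho\le\gamma$, the probability of passing is $\eta/(\eta+\rho z(u))$. Consequently,
$$\frac{\gamma\eta}{1+z(u)}\le\Pr[u\in R]\le\gamma,\qquad z(u)\Pr[u\in R]\le\int_0^1\frac{\eta z(u)\,d\rho}{\eta+\rho z(u)}\le\gamma.\tag{2}$$
Thus $\mathbb E|R|\le\gamma n$, and in expectation $R$ covers at most $\gamma n$ zeros outside $\Gamma(S_1)$.

*Second selection.* Let $Y=X\setminus\Gamma(S_1\cup R)$. For safe $u$, put $a(u)=|\Gamma'(u)\cap Y|$. Define
$$R'=\{u\text{ safe}:a(u)\ge K\},\qquad S_2=S_1\cup R\cup R'.$$
Property 2 holds because a source with $w(u)=0$ survives and is safe.

A safe source lies in $R$ with probability exactly $\gamma$. Therefore
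$$\mathbb E\sum_{u\text{ safe}}a(u)\le\sum_yb(y)(1-\gamma)^{b(y)}\le n/\gamma ,$$
and so $\mathbb E|R'|\le n/(\gamma K)\le\gamma n$. The set $R'$ covers no zeros outside $\Gamma(S_1)$. Averaging over $S_1$ gives Property 1.

*Evaluation.* If $x\in\Gamma(S_1)$, no queries are needed. Otherwise we use three steps.

**Step 1: decide whether $x\in Y$.** We describe the procedure for any cell $y\notin\Gamma(S_1)$. Take the sources that cover $y$ and have rank at most $\gamma$. Run their trials in increasing order of rank, and stop at the first pass. Let $C(y)$ be the number of entries read.

Let $\rho^*$ be the least rank of a safe source covering $y$, or 1 if there is none. Then $\mathbb E\rho^*=1/(b(y)+1)$. Safe sources never fail, so every trial that we run has rank at most $\rho^*$.

Given the ranks, each round therefore ends the whole procedure, without a read, with probability at least $\eta/(\eta+\rho^*D)$. The conditional expected number of reads is thus at most $\rho^*D/\eta$. Hence
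$$\mathbb E\,C(y)\le\frac{D}{\eta\,(b(y)+1)}.\tag{3}$$
If $x\notin Y$, answer yes. Otherwise continue.

**Step 2: find the safe sources covering $x$.** For each source $u$ covering $x$, read its list in a fresh random order, stopping at the first zero. This takes at most $2D/(1+z(u))$ reads in expectation.

Let $c(x)$ be the sum of $1/(1+z(u))$ over these sources. By (2), $\Pr[x\in Y]\le e^{-\gamma\eta c(x)}$. The expected cost of this step is therefore at most
$$2D\,c(x)\,e^{-\gamma\eta c(x)}\le 2D/(\gamma\eta).$$

**Step 3: decide whether one of these safe sources lies in $R'$.** For each safe $u$ covering $x$, go through $\Gamma'(u)$ in a fresh random order. Apply Step 1 to each cell, and stop once $K$ members of $Y$ have been found. Answer yes iff this happens for some $u$.

Condition on all ranks and trial coins. Since $x$ is uniform, a safe source $u$ is examined with probability $a(u)/n$. When it is examined, a given $y\in\Gamma'(u)$ is reached only if fewer than $K$ other members of $\Gamma'(u)\cap Y$ precede it. This has probability at most $K/a(u)$. The conditional expected cost is thus at most
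$$\frac Kn\sum_{u\text{ safe}}\ \sum_{y\in\Gamma'(u)}C(y)=\frac Kn\sum_{y\notin\Gamma(S_1)} b(y)C(y).$$
By (3), its expectation is at most $KD/\eta$.

Adding the three steps to the cost of Lemma 7 proves Property 3. ∎

**Proof of Theorem 1(c).** Put $\gamma=\varepsilon/100$. If $n<\gamma^{-2}$, read all of $F$. Otherwise take $S_0$ from Lemma 6 with $k=\gamma n/K$, take $S_2$ from Lemma 8, and let $H=S_0\cup S_2$.

Choose $s=\lceil3/\varepsilon\rceil$ independent uniform cells in advance. At time 0, decide which of them lie in $\Gamma(S_0)$. At time 1, decide which lie in $\Gamma(S_2)$, and read their values. Reject iff one of them is an error of $H$. This tester is time-conforming, and its expected cost is $O(\varepsilon^{-4}\sqrt n\log(2n/\varepsilon))$.

If $F$ is valid, then $\mathrm{err}(H)\le w(S_2)+K|S\setminus S_0|/n$. The right side has expectation at most $3\gamma$. So the rejection probability is at most $3\gamma s\le0.12$.

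For every $F$, we have $\mathbb E|S\triangle H|\le k+3\gamma n\le4\gamma n$. Hence $|S\triangle H|\le\varepsilon n$ with probability at least $0.96$. If $F$ is $\varepsilon$-far, (1) then gives $\mathrm{err}(H)\ge\varepsilon$. So the acceptance probability is at most $0.04+e^{-3}$. ∎

## 6. Lower bounds

We first build a hard cover system in which each set has logarithmic size. We then embed it in a graph, using a path of length about $T/2$ for each incidence.

### 6.1 The set system

Let $m$ be a large even integer. Let $h=\lceil c_0\ln m\rceil$, where $c_0$ is a sufficiently large absolute constant. Put
$$\ell=\big\lceil\sqrt{\log_2m}\,\big\rceil,\qquad q=\lfloor m4^{-\ell}\rfloor=m^{1-o(1)}.$$

We use a list $\mathcal C$ of at most $m$ *patterns* in $\{0,1\}^h$, each of weight at least $h/4$.

- For the one-sided bound, $\mathcal C$ contains only $1^h$.
- For the two-sided bound, we require that $|\mathcal C|=m^{o(1)}$, and that any $\ell$ bits of a uniform member of $\mathcal C$ be independent and uniform.

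The second list comes from a standard construction. Take a field of characteristic 2 whose size lies in $[h,2h)$. Evaluate every polynomial of degree less than $\ell$ at $h$ distinct points, and apply a fixed nonzero $\mathbb F_2$-linear functional to each value. This gives an $\ell$-wise uniform list of size at most $(2h)^\ell=m^{o(1)}$.

Now add one uniformly random vector to all members. This preserves $\ell$-wise uniformity. By Hoeffding's inequality, the probability that some weight is below $h/4$ is at most $me^{-h/8}<1$. Fix a vector for which no weight is.

The *targets* are $m$ *demands* $j\in[m]$ and $hm$ *points* $(i,b)\in[h]\times[m]$. We call $i$ the *row* of the point. Choose independent uniform permutations $\pi_{j,i}$ of $[m]$, and define *blocks*
$$B_{j,a}=\{(i,\pi_{j,i}(a)):i\in[h]\},\qquad j,a\in[m].$$
For each demand $j$, its $m$ blocks partition the points.

There are two kinds of *generators*.

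- For $c\in\mathcal C$, the *main generator* $(j,a,c)$ covers demand $j$ and the points of $B_{j,a}$ in the rows $i$ with $c_i=1$.
- Each point has a *private generator*, which covers only that point.

A *transversal* is a set of $m/2$ main generators with distinct demands. There are at most $m^{3m/2}$ transversals.

**Lemma 9.** The permutations can be chosen so that both of the following hold.

- **(P1)** Every transversal covers at least $hm/32$ points.
- **(P2)** For every set $Q$ of at most $q$ points, fewer than $qh$ blocks contain $\ell$ or more points of $Q$.

*Proof.* Fix a transversal. It has at least $hm/8$ incidences with points, and each is independently uniform in its row. Reveal them one at a time. A row receives at most $m/2$ of them, so each gives a new point with conditional probability at least $1/2$. By Chernoff's bound, fewer than $hm/32$ points are covered with probability at most $e^{-hm/128}$. A union bound gives (P1) with probability $1-o(1)$.

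For (P2), it suffices to consider $|Q|=q$. Let $Q$ have $q_i$ points in row $i$. A uniform permutation maps $t$ specified elements into a specified $q_i$-set with probability at most $(q_i/m)^t$.

Fix $s=qh$ distinct blocks, and sum over the choices of $\ell$ rows in each. The probability that all these blocks have at least $\ell$ points in $Q$ is at most $(q/m)^{\ell s}\le m^{-2s}$. So (P2) fails with probability at most
$$(hm)^q\binom{m^2}{s}m^{-2s}\le\frac{(hm)^q}{s!}\le2\,(hm2^{-h})^q=o(1).\qquad∎$$

Fix such permutations.

### 6.2 Two distributions

An *instance* assigns a bit $\sigma(g)$ to each generator and a bit $\varphi(x)$ to each target. We always require that $\varphi=1$ on demands, and that each private generator have the same bit as its point. The instance is *consistent* if, for every target $x$, the bit $\varphi(x)$ is the OR of $\sigma$ over the generators covering $x$.

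We define two distributions, YES and NO. Independently for each demand $j$, choose a uniform $a_j\in[m]$ and a pattern $c^j$. Call $B_{j,a_j}$ *planted*. Give each point an independent fair bit $\varphi(x)$. Then, for every $j$, set $\varphi=1$ on the points of $B_{j,a_j}$ in the rows where $c^j$ is 1.

- In YES, $c^j$ is uniform in $\mathcal C$. The main generators with $\sigma=1$ are exactly the $(j,a_j,c^j)$.
- In NO, $c^j$ is uniform in $\{0,1\}^h$. All main generators have $\sigma=0$.

YES instances are consistent. In NO, once the planted blocks are given, the bits of the points are independent, with
$$\Pr[\varphi(x)=0]=2^{-1-\kappa(x)},\tag{4}$$
where $\kappa(x)$ is the number of planted blocks containing $x$.

Put $\beta=2^{-71}$. Call an instance *bad* if every transversal covers at least $\beta hm$ points with $\varphi=0$.

**Lemma 10.** A NO instance is bad with probability $1-o(1)$.

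*Proof.* Fix the planted blocks. Since $\sum_x\kappa(x)=hm$, at most $hm/64$ points have $\kappa\ge64$. By (P1), each transversal covers at least $hm/64$ other points. By (4), these are independently zero, each with probability at least $2^{-64}$.

Chernoff's bound shows that fewer than $\beta hm$ of them are zero with probability at most $\exp(-2^{-73}hm)$. Since $c_0$ is large, a union bound over transversals finishes the proof. ∎

**Lemma 11.** With the $\ell$-wise uniform list $\mathcal C$, any adaptive algorithm reading at most $q$ bits distinguishes YES from NO with advantage $o(1)$.

*Proof.* It suffices to consider a deterministic decision tree that queries only points and main generators, without repetition. A block becomes *marked* once $\ell$ of its points, or one of its main generators, have been queried. By (P2), at most $q(h+1)$ blocks are marked along any path.

Fix the planted blocks, and fix a leaf at which none of them is marked. Under both distributions, every main generator queried on the way to this leaf has value 0. The queried points involve fewer than $\ell$ bits of each pattern $c^j$. So the leaf has the same conditional probability under YES and NO. The advantage is therefore at most the probability, under NO, that some planted block is marked.

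Work under NO. Consider a reachable node whose query newly marks $B_{j,a}$. Let $Q$ be the set of points queried before this node, so that $|Q\cap B_{j,a}|<\ell$. Condition on all $a_{j'}$ with $j'\neq j$.

By (4), the probability of reaching the node is a product of one factor for each $x\in Q$. Increasing $\kappa(x)$ by one multiplies its factor by $1/2$ if the answer was 0, and by at most $3/2$ if it was 1.

At least $m-q$ choices of $a_j$ give a block disjoint from $Q$. They all give the same probability $p>0$ of reaching the node. The choice $a_j=a$ gives probability at most $2^\ell p$. By Bayes' rule,
$$\Pr[a_j=a\mid\text{the node is reached}]\le\frac{2^\ell}{m-q}.$$

Sum over the nodes, weighted by their probabilities, and over the blocks that they newly mark. The probability of marking a planted block is at most
$$\frac{q(h+1)2^\ell}{m-q}\le2(h+1)2^{-\ell}=o(1).\qquad∎$$

**Lemma 12.** With $\mathcal C=\{1^h\}$, any set of fewer than $m$ bits of a NO instance agrees with some consistent instance.

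*Proof.* Treat the bit of a private generator as the bit of its point. Each bit then concerns at most one block of each demand. So every demand has a block whose points and main generator are all unread. Set that generator, those points and their private generators to 1. The resulting instance is consistent. ∎

### 6.3 Embedding in a graph

Let $L=\lceil T/2\rceil$, so that $T-1<2L$ and $T-L\ge T/3$. Assume that
$$n\ge4m^2|\mathcal C|\,\big(1+(h+1)(L-1)\big).\tag{5}$$
Build a graph as follows.

- Create one vertex for each generator.
- For each target $x$, create a class $V_x$. It has $\lfloor n/(4m)\rfloor$ vertices if $x$ is a demand, and $\lfloor n/(4hm)\rfloor$ if $x$ is a point. Make $V_x$ a clique if $L\ge2$, and an independent set if $L=1$.
- Whenever $g$ covers $x$, add a path $g=p_0,p_1,\dots,p_{L-1}$ whose vertices other than $g$ are new. Join $p_{L-1}$ to all of $V_x$.
- Add isolated vertices to reach $n$ vertices, and put a loop at every vertex.

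There are at most $2m^2|\mathcal C|$ generators, each covering at most $h+1$ targets. So by (5), generators and paths use at most $n/2$ vertices. The classes also use at most $n/2$. Each demand class has at least $n/(8m)$ vertices, and each point class has at least $n/(8hm)$.

Because of the loops, $F_S(v,t)=1$ iff $\mathrm{dist}(v,S)\le t$.

An instance defines an environment $F$ as follows. It is zero on the padding vertices. For $v\in V_x$, and for $p_i$ on the path from $g$ to $V_x$, put
$$F(v,t)=\varphi(x)\wedge[t\ge L],$$
$$F(p_i,t)=\big(\sigma(g)\wedge[t\ge i]\big)\vee\big(\varphi(x)\wedge[t\ge2L-i]\big).$$
For $i=0$, the last expression equals $\sigma(g)$ whichever path is used, so $F$ is well defined. **Each query to $F$ reads at most two bits of the instance.**

**Lemma 13.** A consistent instance gives a valid environment. A bad instance gives a $(\beta/48)$-far environment.

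*Proof.* The only generators within distance $T-1$ of a vertex of $V_x$ are those covering $x$, at distance $L$. For $p_i$ on the path from $g$ to $V_x$, the only candidates are $g$, at distance $i$, and the other generators covering $x$, at distance $2L-i$. So a consistent instance gives $F=F_{\sigma^{-1}(1)}$.

Now take a bad instance and an arbitrary set $S\subseteq V$, which need not consist of generators. Put $\tau(v)=\min(T,\mathrm{dist}(v,S))$. At a vertex $v\in V_x$, the number of disagreements between $F$ and $F_S$ is $|\tau(v)-L|$ if $\varphi(x)=1$, and $T-\tau(v)$ if $\varphi(x)=0$.

Call demand $j$ *served* if some $v\in V_j$ has $|\tau(v)-L|<T/6$. If fewer than $m/2$ demands are served, the others contribute at least $(n/16)(T/6)$ disagreements, which suffices.

Suppose that $j$ is served through $v$. Then $\tau(v)<T$, so some $y\in S$ has $\mathrm{dist}(v,y)=\tau(v)$. Distances within $V_j$ are 0 or 1 when $L\ge2$, and 0 or 2 when $L=1$. These all differ from $L$ by at least $L/2\ge T/4$. Hence $y\notin V_j$.

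All vertices of $V_j$ have the same neighbours outside $V_j$. So a shortest path from $v$ to $y$ immediately enters the path towards some main generator $g$ of demand $j$, and never returns to $V_j$. It either ends on that path or passes through $g$. In both cases,
$$\mathrm{dist}(g,y)\le|\tau(v)-L|<T/6 .$$
Consequently, for every point $x$ covered by $g$, all vertices of $V_x$ have $\tau<L+T/6$. If $\varphi(x)=0$, each of them has more than $T-L-T/6\ge T/6$ disagreements.

If at least $m/2$ demands are served, their generators $g$ contain a transversal. Since the instance is bad, the number of disagreements is at least
$$\beta hm\cdot\frac{n}{8hm}\cdot\frac T6=\frac{\beta}{48}\,nT.\qquad∎$$

**Proof of Theorem 2.** Set $\varepsilon_0=\beta/96$. Take the largest even $m$ satisfying (5).

For (a), use the $\ell$-wise uniform list. The right side of (5) is at most $m^{2+o(1)}T$, so $m\ge(n/T)^{1/2-o(1)}$. By Lemmas 10 and 13, a tester distinguishes YES from NO with advantage at least $1/3-o(1)$. By Lemma 11, it needs more than $q/2=m^{1-o(1)}$ queries.

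For (b), use $\mathcal C=\{1^h\}$. Then $m=\Omega\big(\sqrt{(n/T)/\log(n/T)}\big)$, and $m=\Omega(\sqrt n)$ when $T=2$. Fix a bad NO instance, which exists by Lemma 10. By Lemmas 12 and 13, the answers to fewer than $m/2$ queries always agree with some valid environment. A one-sided tester making so few queries cannot reject, although the environment is far. ∎

**Proof of Corollary 3.** The upper bounds follow from Theorem 1(a,c) and the non-adaptive one-sided $O(\Delta/\varepsilon)$-query tester of [3].

For the lower bounds, we may assume that $d$ is large. For the appropriate list $\mathcal C$, take the largest even $m$ with $3m|\mathcal C|\le d$. Build the graph above with $T=2$ on $n_0=4m^2|\mathcal C|\le n$ vertices. Class vertices have degree at most $m|\mathcal C|+2$, and generators have degree at most $2m|\mathcal C|+1$. So the maximum degree is at most $\Delta$.

Take $\lfloor n/n_0\rfloor$ disjoint copies, all carrying the same environment, and pad to $n$ vertices. Validity is preserved, and the relative distance drops by a factor of at most 2. Lemma 12 gives the one-sided bound $\Omega(m)=\Omega(d)$. Lemma 11 gives the two-sided bound $m^{1-o(1)}=d^{1-o(1)}$. ∎

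## References

1. O. Goldreich and D. Ron. On learning and testing dynamic environments. *Journal of the ACM*, 2017.
2. Y. Nakar and D. Ron. Testing dynamic environments: back to basics. *ICALP*, 2021. arXiv:2105.00759.
3. A. Modanese and Y. Yoshida. Testing spreading behavior in networks with arbitrary topologies. *ICALP*, 2024. arXiv:2309.05442.
4. K. Dixit, S. Raskhodnikova, A. Thakurta and N. Varma. Erasure-resilient property testing. *SIAM Journal on Computing*, 2018.
5. E. Demaine, P. Indyk, S. Mahabadi and A. Vakilian. On streaming and communication complexity of the set cover problem. *DISC*, 2014.
6. H. Nguyen and K. Onak. Constant-time approximation algorithms via local improvements. *FOCS*, 2008.
7. Y. Yoshida, M. Yamamoto and H. Ito. An improved constant-time approximation algorithm for maximum matchings. *STOC*, 2009.
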